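\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A short proof of the law of large numbers for\\
non-elliptic random walks in dynamic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the law of large numbers of den Hollander, dos Santos and
Sidoravicius~\cite{dHdSS} for $\Z^d$-valued random walks in conditionally cone-mixing
dynamic random environments. Their regeneration scheme is replaced by one application of
Birkhoff's ergodic theorem and one of L\'evy's zero-one law. The proof needs no moment
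condition on the exit time from a cone. It uses mixing at a single time scale only, and the
amount of mixing it requires is optimal.
\end{abstract}


\section{Introduction}
\label{sec:intro}

\subsection{Background}

A \emph{random walk in dynamic random environment} takes its steps according to a random
field that changes with time. The walk learns about the field as it moves, so its increments
are in general neither independent nor stationary. Even a law of large numbers (LLN)
therefore calls for some loss of memory. A standard assumption is \emph{cone-mixing}: the
field inside a forward space-time cone hardly depends on the field long before the time of
the tip.

Comets and Zeitouni~\cite{CoZe} turned this kind of mixing into a LLN for static
environments by means of approximate regeneration times. Avena, den Hollander and
Redig~\cite{AvdHoRe} carried the method over to dynamic environments. Both papers use
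ellipticity to let the walk ignore the environment for a while. Den Hollander, dos Santos
and Sidoravicius~\cite{dHdSS} dispensed with ellipticity. They assume that the walk can pause
and then stay in a cone, and that the environment is cone-mixing \emph{conditionally on the
pause}. Their LLN covers, for instance, walks that are essentially deterministic functionals
of a spin-flip system. It is this theorem that we reprove.

\subsection{Regeneration vs.\ stationarity}

The proof in \cite{dHdSS} builds a sequence of approximate regeneration times for every pause
length $L$ and bounds their moments. It couples the resulting increments to an i.i.d.\
sequence, controls the coupling error by a martingale argument, and lets $L\to\infty$ in the
approximate velocities so obtained. The proof below has none of these steps. It keeps $L$
fixed and obtains an exact limit at once.

The closest precedent for the method is the work of Bethuelsen and
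V\"ollering~\cite{BeVo1,BeVo2}. They avoid regeneration times by comparing the environment
seen from the walk with a stationary Ces\`aro limit; see also Rassoul-Agha~\cite{RA} for
static environments. These papers treat discrete-time walks with bounded jumps under an
ellipticity condition, and do not cover the setting of \cite{dHdSS}. What we add is a bounded
encoding of the path, which removes the need for any control on the jumps, and an argument
that needs only a crude comparison with the Ces\`aro limit.

Several other ingredients are borrowed. Times after which the walk stays in a cone are used in
\cite{CoZe,AvdHoRe,dHdSS}. Our condition \eqref{eq:D} is a path-space variant of Doeblin's
condition for Markov chains (Doob~\cite{Doob}, Chapter V). Zero-one laws that rest on a single
mixing coefficient are classical (see Bradley~\cite{Br}), and so is the transfer of the ergodic
theorem to non-stationary measures (see Gray and Kieffer~\cite{GrKi}). Lemma~\ref{lem:ac} and
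the removal of the extra randomness in Lemma~\ref{lem:doeblin} correspond to the two lemmas in
Section 6.1 of \cite{dHdSS}. Both are proved here.

\subsection{Outline}

Section~\ref{sec:motiv} explains the idea. Sections~\ref{sec:model} and \ref{sec:results}
recall the model and the hypotheses of \cite{dHdSS}, and state the LLN together with a stronger
version. Section~\ref{sec:prep} proves a LLN for general adapted processes, which is applied to
the model in Section~\ref{sec:proof}. Section~\ref{sec:example} shows by an example that the
constant in the stronger version cannot be improved.


\section{Motivation}
\label{sec:motiv}

After a long pause, and as long as it stays in a cone, the walk roughly follows a fixed law $Q$,
whatever happened before. We retain only a weak consequence of this: \emph{a set of paths with
$Q$-probability at least $\frac12$ has probability at least $\delta>0$ of being realized by the
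future of the walk, at every time and given any past}.

This property is used twice. First, suppose that more than half of the paths under $Q$ had no
velocity. Then a fixed compact set of such paths would be seen with probability at least
$\delta$ at all large times, and hence also under a stationary limit. The ergodic theorem forbids
this. Second, the conditional probability that the walk has a velocity now stays above $\delta$
forever, so by L\'evy's zero-one law the walk has a velocity almost surely.

The obstacle is that the hypotheses put no explicit bound on the jumps, while the first step
needs compactness and integrability. We get both by interpolating the path linearly between the
times after which it stays in a cone. The slopes of the interpolated path are bounded by the
slope of the cone.


\section{Model setting}
\label{sec:model}

The setting is that of \cite{dHdSS}, Section 3.

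\subsection{Notation and setup}

Write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $\|\cdot\|$ for the $\ell^1$-norm. A
\emph{path} is a c\`adl\`ag map $z\colon[0,\infty)\to\Z^d$. The set of paths carries the
$\sigma$-algebra generated by the coordinates. For $n\in\N_0$ and $m>0$, put
\begin{equation}
(\Delta_n z)_t:=z_{n+t}-z_n,\qquad
K_m:=\{z\colon \|z_t\|\le mt\ \ \forall\,t\ge0\}.
\end{equation}

The environment $\xi=(\xi_t)_{t\ge0}$ is a Markov process on $E^{\Z^d}$, with $E$ Polish. Extra
randomness is supplied by an i.i.d.\ sequence $Y=(Y_n)_{n\in\N}$ independent of $\xi$. The law of
$(\xi,Y)$ given $\xi_0=\eta$ is $\PP_\eta$, and $\PP_\nu:=\int\nu(d\eta)\,\PP_\eta$. Set
$\mathscr{Y}_n:=\sigma(Y_1,\dots,Y_n)$, $\mathscr{F}_0:=\sigma(\xi_0)$ and
$\mathscr{F}_t:=\sigma(\xi_{[0,t]})\vee\mathscr{Y}_{\lceil t\rceil}$ for $t>0$. For $R\in\N_0$, let
$\mathscr{C}_{R,t}(m)$ be generated by the variables $\xi_s(x)$ with $s\le t$ and $\|x\|\le ms+R$.

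For $x\in\Z^d$ and $n\in\N_0$, the space and time shifts are
\begin{equation}
\theta_x(\xi,Y):=\big((\theta_x\xi_t)_{t\ge0},Y\big),\qquad
\theta_n(\xi,Y):=\big((\xi_{n+t})_{t\ge0},(Y_{n+k})_{k\in\N}\big),
\end{equation}
where $\theta_x\eta:=\eta(x+\cdot)$. They act on functions of $(\xi,Y)$ by composition. The
environment is translation-invariant, meaning that $\theta_x$ maps $\PP_\eta$ to
$\PP_{\theta_x\eta}$, and it has a translation-invariant equilibrium $\mu$.

\subsection{Structural assumptions}

The walk $W$ has a starting point $W_0\in\Z^d$ that satisfies
\begin{equation}
\PP_\mu(W_0=x\mid\mathscr{F}_\infty)=p(\xi_0,x),\qquad p(\eta,x):=\PP_\eta(W_0=x).
\end{equation}
Let $\bar\mu$ be the law of $\theta_{W_0}\xi_0$ under $\PP_\mu$. By translation invariance, every
bounded measurable function $f$ of $(\xi,Y)$ satisfies
\begin{equation}
\label{eq:recentre}
\EE_\mu[\theta_{W_0}f]=\sum_{x\in\Z^d}\int\mu(d\eta)\,p(\eta,x)\,\EE_{\theta_x\eta}[f]
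=\EE_{\bar\mu}[f].
\end{equation}
The rest of the walk is given by
\begin{equation}
\label{eq:WZ}
W_t=W_0+\theta_{W_0}Z_t,\qquad t\ge0,
\end{equation}
where $Z$ is an $\mathscr{F}$-adapted random path with $Z_0=0$ $\PP_{\bar\mu}$-a.s.\ and with the
following properties.
\begin{itemize}
\item[(A1)] {\bf (Additivity)}\\
$\Delta_nZ=\theta_{Z_n}\theta_nZ$ $\PP_{\bar\mu}$-a.s.\ for every $n\in\N$.
\item[(A2)] {\bf (Locality)}\\
For some $R\in\N_0$ and every $m>0$, the event $\{Z\in K_m\}$ and the path $1_{\{Z\in K_m\}}Z$ are
$\mathscr{C}_{R,\infty}(m)\vee\mathscr{Y}_\infty$-measurable.
\item[(A3)] {\bf (Homogeneity of jumps)}\\
For every $n\in\N$ and $x\in\Z^d$, $\PP_{\bar\mu}$-a.s.,
\[
\PP_{\bar\mu}\big(Z_n-Z_{n-}=x\mid\xi_{[0,n]},Z_{[0,n)}\big)=p(\theta_{Z_{n-}}\xi_n,x).
\]
\end{itemize}


\section{Main results}
\label{sec:results}

Fix $m\in(0,\infty)$, take $R$ from (A2), and write $K:=K_m$. The hypotheses of \cite{dHdSS}
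concern events $\Gamma_L\in\mathscr{C}_{R,L}(m)\vee\mathscr{Y}_L$, $L\in\N$, and the exit time
$\mathcal{S}:=\inf\{t>0\colon\|Z_t\|>mt\}$. By right-continuity,
$\{\mathcal{S}=\infty\}=\{Z\in K\}$. In (H2)--(H4), the inequalities are required for all large
$L$ and $\bar\mu$-a.e.\ $\eta$.
\begin{itemize}
\item[(H1)] {\bf (Determinacy)}\\
$\PP_{\bar\mu}$-a.s.\ on $\Gamma_L$, the path $Z$ vanishes on $[0,L]$.
\item[(H2)] {\bf (Non-degeneracy)}\\
$\PP_\eta(\Gamma_L)\ge\gamma_L$ for constants $\gamma_L>0$.
\item[(H3)] {\bf (Cone constraints)}\\
For constants $\kappa_L\in(0,1]$, $\psi_L\in[0,\infty)$ and $a>1$,
\[
\text{(1)}\ \ \PP_\eta(\theta_L\mathcal{S}=\infty\mid\Gamma_L)\ge\kappa_L,\qquad
\text{(2)}\ \ \EE_\eta\big[1_{\{\theta_L\mathcal{S}<\infty\}}(\theta_L\mathcal{S})^a\mid\Gamma_L\big]
\le\psi_L^a.
\]
\item[(H4)] {\bf (Conditional cone-mixing)}\\
For constants $\Phi_L\ge0$ with $\Phi_L/\kappa_L\to0$, and all bounded
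$\mathscr{C}_{R,\infty}(m)$-measurable $f\ge0$,
\begin{equation}
\label{eq:mix}
\big|\EE_\eta[\theta_Lf\mid\Gamma_L]-\EE_{\bar\mu}[\theta_Lf\mid\Gamma_L]\big|
\le\Phi_L\|f\|_\infty.
\end{equation}
\end{itemize}

\begin{theorem}[den Hollander, dos Santos and Sidoravicius~\cite{dHdSS}]
\label{thm:main}
If {\rm (A1)--(A3)} and {\rm (H1)--(H4)} hold, then for some deterministic $w\in\R^d$,
\begin{equation}
\label{eq:lln}
\lim_{t\to\infty}t^{-1}W_t=w\qquad\PP_\mu\text{-a.s.}
\end{equation}
\end{theorem}

We prove the following statement. It contains Theorem~\ref{thm:main} because (H4) gives
\eqref{eq:half} for all large $L$.

\begin{theorem}
\label{thm:strong}
Assume {\rm (A1)--(A3)}. Suppose that, for a single $L\in\N$, {\rm (H1)}, {\rm (H2)},
{\rm (H3)(1)} and \eqref{eq:mix} hold with
\begin{equation}
\label{eq:half}
\Phi_L<\tfrac12\kappa_L.
\end{equation}
Then \eqref{eq:lln} holds for some deterministic $w\in\R^d$.
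\end{theorem}

\noindent
{\bf Remark:} The moment condition (H3)(2) is thus superfluous. Checking the remaining
hypotheses in concrete models is a separate matter, for which we refer to Sections 7 and 8 of
\cite{dHdSS}.


\section{Preparation}
\label{sec:prep}

This section makes no reference to an environment. The only outside results that we use are the
following textbook facts (see e.g.\ Kallenberg~\cite{Ka}).
\begin{itemize}
\item \emph{L\'evy's zero-one law.} If $(\mathscr{F}_n)$ is a filtration and
$A\in\bigvee_n\mathscr{F}_n$, then $P(A\mid\mathscr{F}_n)\to1_A$ a.s.
\item \emph{Birkhoff's theorem.} If $T$ preserves a probability measure $\nu$ and $h$ is bounded
and measurable, then $N^{-1}\sum_{n<N}h\circ T^n$ converges $\nu$-a.s.\ to the conditional
expectation of $h$ given the $T$-invariant sets.
\item \emph{Measures on a compact metric space.} Every Borel probability measure is inner regular
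with respect to closed sets. Every sequence of such measures has a weakly convergent subsequence.
If $\nu_k\to\nu$ weakly and $F$ is closed, then $\nu(F)\ge\limsup_k\nu_k(F)$.
\end{itemize}

\subsection{Key proposition}

\begin{proposition}
\label{prop:key}
Let $Z$ be a random path with law determined by a probability measure $P$, adapted to a filtration
$(\mathscr{F}_t)_{t\ge0}$. Suppose that there are $L\in\N$, $\delta>0$ and a probability measure
$Q$ on paths with $Q(K)=1$ such that, for every measurable $B$ and every $n\in\N_0$,
\begin{equation}
\label{eq:D}
Q(B)\ge\tfrac12\quad\Longrightarrow\quad
P(\Delta_{n+L}Z\in B\mid\mathscr{F}_n)\ge\delta\quad\text{a.s.}
\end{equation}
Then $t^{-1}Z_t$ converges $P$-a.s.\ to a deterministic vector.
\end{proposition}

Let $V$ be the set of paths $z$ for which $t^{-1}z_t$ converges in $\R^d$. The main step is the
following lemma.

\begin{lemma}
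\label{lem:halfV}
Under the assumptions of Proposition~{\rm\ref{prop:key}}, $Q(V)\ge\frac12$.
\end{lemma}

\begin{proof}
\underline{Step 1: encoding.}
Call $n\in\N_0$ a \emph{cone time} of $z$ if $\Delta_nz\in K$. Put $c_n:=1$ if $n$ is a cone time
and $c_n:=0$ otherwise. Put
\begin{equation}
s_n:=\frac{z_j-z_i}{j-i}\qquad\text{if $i\le n<j$ for two consecutive cone times $i,j$,}
\end{equation}
and $s_n:=0$ if there is no such pair. Since $i$ is a cone time, $\|s_n\|\le m$. Hence
$\pi(z):=(c_n,s_n)_{n\in\N_0}$ defines a measurable map into the compact metrizable space
\[
\Sigma:=\big(\{0,1\}\times[-m,m]^d\big)^{\N_0}.
\]
Let $T$ be the left shift on $\Sigma$. From a cone time onwards, the code depends only on the later
increments of the path:
\begin{equation}
\label{eq:commute}
T^n\pi(z)=\pi(\Delta_nz)\qquad\text{whenever }\Delta_nz\in K.
\end{equation}

Let $G\subset\Sigma$ be the set on which $N^{-1}\sum_{n<N}(c_n,s_n)$ converges to a limit $(c,v)$
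with $c>0$. We claim that
\begin{equation}
\label{eq:GV}
K\cap\pi^{-1}(G)\subset V.
\end{equation}
Indeed, a path $z$ in the left-hand side has infinitely many cone times $0=t_0<t_1<\cdots$, and
\[
\frac{k}{t_k}=\frac1{t_k}\sum_{n<t_k}c_n\to c>0,\qquad
\frac{z_{t_k}}{t_k}=\frac1{t_k}\sum_{n<t_k}s_n\to v.
\]
The first limit gives $t_{k+1}/t_k\to1$. For $t\in[t_k,t_{k+1})$ we therefore have
$\|z_t-z_{t_k}\|\le m(t_{k+1}-t_k)=o(t_k)$, and so $t^{-1}z_t\to v$.

\medskip\noindent
\underline{Step 2: the ergodic theorem.}
Put $H:=\{c_0=1\}\setminus G$. Then
\begin{equation}
\label{eq:null}
\nu(H)=0\qquad\text{for every $T$-invariant probability measure $\nu$ on $\Sigma$.}
\end{equation}
Indeed, by Birkhoff's theorem the limit $(c,v)$ exists $\nu$-a.s., and $c$ is the conditional
expectation of $c_0$ given the invariant sets. Thus
$\nu(H)=\int_{\{c=0\}}c_0\,d\nu=\int_{\{c=0\}}c\,d\nu=0$.

\medskip\noindent
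\underline{Step 3: a stationary limit.}
Suppose that $Q(V)<\frac12$. We have $Q(K)=1$, and $c_0=1$ on $K$, so \eqref{eq:GV} gives
$Q(\pi^{-1}(H))>\frac12$. By inner regularity of $Q\circ\pi^{-1}$, there is a closed set
$F\subset H$ such that $B:=K\cap\pi^{-1}(F)$ has $Q(B)\ge\frac12$. By \eqref{eq:commute} and
\eqref{eq:D},
\begin{equation}
\label{eq:charge}
P\big(T^n\pi(Z)\in F\big)\ge P(\Delta_nZ\in B)\ge\delta\qquad\forall\,n\ge L.
\end{equation}
Let $\nu$ be a weak limit point of the measures
\[
\nu_N:=\frac1N\sum_{n<N}P\big(T^n\pi(Z)\in\cdot\,\big).
\]
Then $\nu$ is $T$-invariant, because $T$ is continuous and
$|\int(h\circ T-h)\,d\nu_N|\le2\|h\|_\infty/N$ for every continuous $h$. Since $F$ is closed,
\eqref{eq:charge} gives $\nu(H)\ge\nu(F)\ge\delta$. This contradicts \eqref{eq:null}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
Call a measurable set of paths $B$ \emph{invariant} if $\Delta_n^{-1}(B)=B$ for all $n\in\N_0$. If
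$B$ is invariant and $Q(B)\ge\frac12$, then \eqref{eq:D} says that
$P(Z\in B\mid\mathscr{F}_n)\ge\delta$ a.s.\ for all $n$. L\'evy's zero-one law yields
$1_{\{Z\in B\}}\ge\delta$ a.s. Thus
\begin{equation}
\label{eq:01}
B\text{ invariant},\ \ Q(B)\ge\tfrac12\quad\Longrightarrow\quad P(Z\in B)=1.
\end{equation}

The set $V$ is invariant, so $t^{-1}Z_t$ converges a.s.\ by Lemma~\ref{lem:halfV}. For
$1\le i\le d$, let $\ell_i(z)$ be the limsup of the $i$-th coordinate of $t^{-1}z_t$, and let
$w_i\in[-m,m]$ be a median of $\ell_i$ under $Q$. Then \eqref{eq:01} applies to both
$\{\ell_i\le w_i\}$ and $\{\ell_i\ge w_i\}$. Hence the limit is a.s.\ equal to $(w_1,\dots,w_d)$.
\end{proof}


\section{Proof of Theorem~\ref{thm:strong}}
\label{sec:proof}

It remains to check \eqref{eq:D} under $\PP_{\bar\mu}$. Fix $L$ as in Theorem~\ref{thm:strong}.
Integrating (H2) and (H3)(1) over $\eta$, we get $\PP_{\bar\mu}(\Gamma_L)>0$ and
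$\PP_{\bar\mu}(\theta_LZ\in K\mid\Gamma_L)\ge\kappa_L$. We may therefore define
\begin{equation}
\label{eq:Qdelta}
Q:=\PP_{\bar\mu}\big(\theta_LZ\in\cdot\mid\Gamma_L\cap\{\theta_LZ\in K\}\big),\qquad
\delta:=\gamma_L\big(\tfrac12\kappa_L-\Phi_L\big)>0.
\end{equation}
Clearly $Q(K)=1$.

\subsection{Two lemmas}

The first lemma is \eqref{eq:D} for $n=0$. The second allows us to move it to later times.

\begin{lemma}
\label{lem:doeblin}
If $Q(B)\ge\frac12$, then $\PP_\eta(\Delta_LZ\in B)\ge\delta$ for $\bar\mu$-a.e.\ $\eta$.
\end{lemma}

\begin{proof}
By (A2), $f:=1_{\{Z\in B\cap K\}}$ is $\mathscr{C}_{R,\infty}(m)\vee\mathscr{Y}_\infty$-measurable.
Integrating out $Y$ gives a $\mathscr{C}_{R,\infty}(m)$-measurable function $\bar f$ with values in
$[0,1]$. The sequence $(Y_{L+k})_{k\in\N}$ has the law of $Y$ and is independent of
$(\xi,1_{\Gamma_L})$. So $\theta_Lf$ and $\theta_L\bar f$ have the same expectation given
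$\Gamma_L$, under $\PP_\eta$ as well as under $\PP_{\bar\mu}$. By \eqref{eq:mix} for $\bar f$, for
$\bar\mu$-a.e.\ $\eta$,
\begin{align*}
\PP_\eta(\theta_LZ\in B\cap K\mid\Gamma_L)
&\ge\PP_{\bar\mu}(\theta_LZ\in B\cap K\mid\Gamma_L)-\Phi_L\\
&=Q(B)\,\PP_{\bar\mu}(\theta_LZ\in K\mid\Gamma_L)-\Phi_L\ \ge\ \tfrac12\kappa_L-\Phi_L.
\end{align*}
On $\Gamma_L$ we have $Z_L=0$ by (H1), and hence $\theta_LZ=\Delta_LZ$ by (A1), $\PP_\eta$-a.s.\ for
$\bar\mu$-a.e.\ $\eta$. The claim follows after multiplying by $\PP_\eta(\Gamma_L)\ge\gamma_L$.
\end{proof}

\begin{lemma}
\label{lem:ac}
If $\bar\mu(A)=0$, then $\PP_{\bar\mu}(\theta_{Z_n}\xi_n\in A)=0$ for all $n\in\N_0$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. The function
$g(\eta):=\sum_xp(\eta,x)1_A(\theta_x\eta)$ satisfies $\int g\,d\mu=\bar\mu(A)=0$. Hence the
translation-invariant set
\[
\mathcal{N}:=\{\eta\colon g(\theta_y\eta)>0\text{ for some }y\in\Z^d\}
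\]
is $\mu$-null. Using (A3), then \eqref{eq:recentre} and the stationarity of $\mu$, we get
\[
\PP_{\bar\mu}(\theta_{Z_n}\xi_n\in A)=\EE_{\bar\mu}\big[g(\theta_{Z_{n-}}\xi_n)\big]
\le\PP_{\bar\mu}(\xi_n\in\mathcal{N})=\PP_\mu(\xi_n\in\mathcal{N})=\mu(\mathcal{N})=0.
\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}
Let $Q(B)\ge\frac12$ and $n\in\N_0$. By the Markov property and the translation invariance of
$\xi$, and because $Y$ is i.i.d., the law of $\theta_x\theta_n(\xi,Y)$ given $\mathscr{F}_n$ is
$\PP_{\theta_x\xi_n}$. Since $Z_n$ is $\mathscr{F}_n$-measurable, (A1) gives
\[
\PP_{\bar\mu}(\Delta_{n+L}Z\in B\mid\mathscr{F}_n)=\PP_{\theta_{Z_n}\xi_n}(\Delta_LZ\in B)
\qquad\PP_{\bar\mu}\text{-a.s.}
\]
By Lemmas~\ref{lem:doeblin} and \ref{lem:ac}, the right-hand side is a.s.\ at least $\delta$. So
\eqref{eq:D} holds, and Proposition~\ref{prop:key} provides a $w\in\R^d$ with $t^{-1}Z_t\to w$
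$\PP_{\bar\mu}$-a.s. By \eqref{eq:recentre} and \eqref{eq:WZ}, this is \eqref{eq:lln}.
\end{proof}


\section{An example}
\label{sec:example}

Theorem~\ref{thm:strong} becomes false if equality is allowed in \eqref{eq:half}. Take $d=1$,
$E=\{-1,1\}$ and $\xi_t=\xi_0$ for all $t$. Let $\mu$ give mass $\frac12$ to each of the two
constant configurations, and let the $Y_n$ be uniform on $\{0,1\}$. Put $W_0=0$, and let $Z$ move
only at the times $n-\frac12$, $n\in\N$, by the amount $Y_n\,\xi_{n-1/2}(Z_{n-1})$. Then
(A1)--(A3) hold with $R=0$.

Choose $m=2$ and $\Gamma_L=\{Y_1=\dots=Y_L=0\}$. The path always lies in $K$, so (H1)--(H3) hold
with $\gamma_L=2^{-L}$, $\kappa_L=1$ and $\psi_L=0$. A number in $[0,\|f\|_\infty]$ differs by at
most $\frac12\|f\|_\infty$ from its average with another such number, so \eqref{eq:mix} holds with
$\Phi_L=\frac12=\frac12\kappa_L$. Nevertheless, $t^{-1}W_t$ converges a.s.\ to the random limit
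$\frac12\xi_0(0)$.


\end{document}
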